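\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost Sure Exponential Growth of Wave Energy\\ in Space-Time Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
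We study acoustic and electromagnetic waves in a smooth medium that fluctuates randomly in both space and time, at a fixed strength of the disorder. If the medium is statistically homogeneous, the energy of each nonzero compactly supported wave has almost surely a growth rate at least equal to an exponent $\lambda$ that measures the gain of frequency along rays. We prove that $\lambda>0$ for weak isotropic Markov media in dimension $d\ge2$, and for Poisson fields of pulses of arbitrary strength in every dimension. In the second case, exponential growth holds for each nonzero initial condition of finite energy.

The proof uses a matrix-valued test function with a corrector for the cross modes, and Gram determinants of many translates of the initial condition. The determinants turn a mean square estimate at high frequency into an almost sure lower bound for a single wave.
\end{abstract}

\section{Introduction}
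A wave exchanges energy with a medium whose properties change in time. This paper asks whether random changes amplify the wave exponentially when they depend on position as well as on time. We consider the acoustic and Maxwell equations in the whole space, with one realization of the medium and one initial condition, and let time tend to infinity.

If the coefficients depend on time only, the Fourier modes decouple. Each mode is then governed by a product of random $2\times2$ matrices, to which Furstenberg's theorem \cite{F} applies. The resulting exponential growth has been studied numerically, experimentally and analytically in \cite{SLS,AWEF,CCPS,G}. Spatial disorder couples all the modes, and this reduction is lost. For disorder in both variables, a perturbative theory of the average field in one dimension is given in \cite{SRCP}, where the subject is described as widely open. Fokker--Planck models predict a Fermi acceleration of rays, see for instance \cite{BEK}. Moment asymptotics are available when the noise is a Gaussian potential and the speed is constant, see \cite{BCW}. We know of no earlier proof of almost sure growth when the speed is a space-time random field.

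On the deterministic side, exponentially growing solutions have been constructed for particular moving obstacles, speeds and potentials \cite{PR,CR,CPR}. The closest result is that of Doi, Nishitani and Ueda \cite{DNU}, who bound the norm of the propagator from below by a multiple of $(|\xi(t)|/|\xi(0)|)^{1/2}$ along a trapped ray. A bound on the operator norm does not tell us what happens to a prescribed solution. Such a solution may be smooth, with a wavelength comparable to the correlation length, and geometrical optics does not describe it. We show that in a statistically homogeneous medium the ray bound on the growth rate nevertheless holds for each prescribed compactly supported wave.

Several of our tools are known. Perturbed test functions for Markov coefficients go back to \cite{BP}. We use the type of Markov field and the two-step correction employed for the Schr\"odinger equation in \cite{BPR} and for the Dirac system in \cite{GB}, where the energy matrix is also split into propagating and cross modes. Our corrector for the cross modes is a form of Egorov's theorem for systems \cite{C}. The combination of Egorov's theorem with G\aa rding's inequality, which gives mean square decay of negative Sobolev norms, is used for random diffeomorphisms in \cite{BFP,DD}. There the $L^2$ norm is conserved. Our equations have no positive conserved quantity, and in the whole space the lower order errors are not compact. We handle both difficulties with volumes, in the spirit of the dimension estimates of \cite{CFT}. The main new step is to apply a volume estimate to closely spaced translates of one initial condition.

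Section \ref{sec:main} contains the models and the theorems. Section \ref{sec:outline} explains the strategy and constructs the test functions, and Section \ref{sec:proof} proves the general lower bound. Rays are analyzed in Section \ref{sec:rays}. Section \ref{sec:general} removes the assumption of compact support in the Poisson model, and Section \ref{sec:conclusion} lists what remains open.

\section{Main results}\label{sec:main}
Let $\mathsf d=\nabla$ on $\R^d$, $d\ge1$, or $\mathsf d=\mathrm{curl}$ on $\R^3$. For positive scalar functions $\alpha(t,x)$ and $\beta(t,x)$, we consider
\begin{equation}\label{eq:wave}
\partial_t w=J(Mw),\qquad w=\begin{pmatrix}q\\p\end{pmatrix},\quad
J=\begin{pmatrix}0&\mathsf d\\-\mathsf d^*&0\end{pmatrix},\quad
M=\begin{pmatrix}\alpha I&0\\0&\beta I\end{pmatrix},
\end{equation}
with $w(0)=w^\ini$. The first choice gives the acoustic equation $\partial_t(\beta^{-1}\partial_tu)=\nabla\cdot(\alpha\nabla u)$, with $q=\nabla u$ and $p=\beta^{-1}\partial_tu$. The second gives Maxwell's equations for the electric displacement $q$ and the magnetic induction $p$, with permittivity $1/\alpha$ and permeability $1/\beta$. The wave speed is $c=\sqrt{\alpha\beta}$.

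The symbol of $J$ is $i|\xi|(\pi_+(\xi)-\pi_-(\xi))$. Here $\pi_+$, $\pi_-$ and $\pi_0=I-\pi_+-\pi_-$ are orthogonal projections, smooth and homogeneous of degree zero for $\xi\neq0$. The projection $\pi_0$ is block diagonal, so it commutes with $M$. The physical states form the space
\[
\HH=\{w\in L^2:\pi_0(D)w=0\}=\overline{JC_c^\infty},
\]
which is preserved by \eqref{eq:wave}. Thus $q$ is a gradient in acoustics, and both fields are divergence free in electromagnetism.

We write $\|\cdot\|_s$ for the $H^s$ norm, possibly infinite, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. Also $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For the media below, the energy $\frac12\langle Mw,w\rangle$ is comparable to $\|w\|^2$.

\subsection{Rays and pseudo-differential calculus}
We call a random medium \emph{admissible} if it satisfies the following conditions.
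\begin{itemize}
\item[(A1)] The functions $\log\alpha$ and $\log\beta$ are smooth on $[0,\infty)\times\R^d$. They and each of their derivatives are bounded by deterministic constants.
\item[(A2)] The law of $(\alpha,\beta)$ is invariant under translations in $x$.
\item[(A3)] The process $(\alpha,\beta)(t,\cdot)$ is adapted to a filtration $(\F_t)$.
\end{itemize}
Fix constants with $0<c_-\le c\le c_+$ and $|\nabla c|\le b$. By the standard energy estimates for symmetrizable hyperbolic systems, supports move at speed at most $c_+$, and for all real $s$ and all $t,t'\ge0$,
\begin{equation}\label{eq:apriori}
\|w(t')\|_s\le C_se^{C_s|t'-t|}\|w(t)\|_s .
\end{equation}

Rays are the trajectories of the Hamiltonian $h=c(t,x)|\xi|$:
\[
\dot X=c(t,X)\,\Xi/|\Xi|,\qquad \dot\Xi=-|\Xi|\,\nabla c(t,X).
\]
For the ray that is at $(x,\xi)$ at time $t$, set
\[
S_{t,t'}(x,\xi)=\log\big(|\Xi(t')|/|\xi|\big).
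\]
This function is homogeneous of degree zero in $\xi$, and $|S_{t,t'}|\le b|t'-t|$. Let $\ell(\tau)$ be the largest constant such that
\[
\E\{S_{t,t+\tau}(x,\xi)\,|\,\F_t\}\ge\ell(\tau)\quad\text{a.s., for all }t\ge0,\ x\in\R^d,\ \xi\ne0 .
\]
By continuity in $(x,\xi)$, such bounds extend to $\F_t$-measurable starting points. Hence $\ell$ is superadditive, and we define the \emph{ray exponent}
\begin{equation}\label{eq:lambda}
\lambda=\lim_{\tau\to\infty}\ell(\tau)/\tau .
\end{equation}

Let $\Sy^m$ be the class of matrix symbols with $|\partial_x^j\partial_\xi^kf|\le C_{jk}\langle\xi\rangle^{m-|k|}$, and let $\Op$ be the Weyl quantization. Set $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. We use three facts from \cite[Chapter XVIII]{H}. In each, the bounds depend on finitely many seminorms of the symbols.

\begin{proposition}\label{prop:calculus}
Let $f\in\Sy^m$ and $g\in\Sy^{m'}$.
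\begin{itemize}
\item[(i)] $\Op(f)$ is bounded from $H^s$ to $H^{s-m}$.
\item[(ii)] The symbol of $\Op(f)\Op(g)$ is $fg+\frac1{2i}\{f,g\}$ modulo $\Sy^{m+m'-2}$.
\item[(iii)] If $f$ is Hermitian and nonnegative, then $\langle\Op(f)v,v\rangle\ge-C\|v\|^2_{(m-1)/2}$.
\end{itemize}
\end{proposition}

\subsection{The random media}
We consider two families. In both we specify $c$, fix $\kappa\in[0,1]$, and take
\begin{equation}\label{eq:kappa}
\alpha=c^{2\kappa},\qquad\beta=c^{2-2\kappa}.
\end{equation}
For example, $\kappa=1$ describes a dielectric in which only the permittivity fluctuates.

\medskip\noindent\emph{Markov media.}
Let $\omega_t$ be a stationary Markov process on a Polish space, with invariant law $\mu$, semigroup $P_t$ and natural filtration $\F_t$. Assume that, for some $a>0$ and all bounded measurable $F$,
\begin{equation}\label{eq:gap}
\sup|P_tF-\mu(F)|\le Ce^{-at}\sup|F| .
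\end{equation}
Let $V(t,x)=\mathsf v(\omega_t,x)$ be a real field of mean zero. We assume that $\mathsf v(\omega,\cdot)$ and $V$ are smooth, with deterministic bounds on the functions and on each derivative. The isometries $g$ of $\R^d$ act on the state space, commute with $P_t$, preserve $\mu$, and satisfy $\mathsf v(g\omega,gx)=\mathsf v(\omega,x)$. Finally, the covariance $R(t,x)=\E\{V(t,x)V(0,0)\}$ is a nonzero Schwartz function, with space-time Fourier transform $\hat R\ge0$. The speed is
\[
c=e^{\eps V},\qquad 0<\eps\le1 .
\]
For an example, take a stationary renewal process $(t_n)$ with gaps uniform on $[1,2]$, a function $\vartheta\in C_c^\infty(0,1)$, and independent copies $V_n$ of a centered, homogeneous, isotropic field with finite range and bounded derivatives. Then set $V=\sum_n\vartheta\big(\frac{t-t_n}{t_{n+1}-t_n}\big)V_n(x)$.

\medskip\noindent\emph{Poisson media.}
Let $\varphi(t,x)\ge0$ be smooth, nonzero, radial in $x$, and compactly supported in $(0,\frac12)\times B(0,\frac12)$. Let $\nu$ be a nonzero measure with bounded density on an interval $[-\zeta_*,\zeta_*]$. Let $(t_j,x_j,\zeta_j)$ be a Poisson process with intensity $dt\,dx\,\nu(d\zeta)$, and let $\F_t$ be generated by the points with $t_j\le t$. Fix an integer $N_0\ge1$. The point $j$ is \emph{active} if fewer than $N_0$ points lie in $(t_j-\frac12,t_j)\times B(x_j,\frac12)$. The speed is
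\begin{equation}\label{eq:poisson}
c(t,x)=\exp\Big(\sum_{j\ \mathrm{active}}\zeta_j\,\varphi(t-t_j,x-x_j)\Big).
\end{equation}
Covering $B(x,\frac12)$ by sets of diameter less than $\frac12$ shows that at most $C_dN_0$ terms of the sum are nonzero at any point. This gives (A1), which is the only purpose of $N_0$. The amplitude and the density of the pulses are arbitrary.

Both families are admissible.

\subsection{Main theorems}
Initial conditions are always deterministic. The case $r=0$ of the statements below concerns the energy.

\begin{theorem}\label{thm:main}
Consider an admissible medium with ray exponent $\lambda$. Let $w^\ini\in\HH$ be nonzero and compactly supported, and let $r>-\frac12$. For every $\gamma<\lambda$ there is a constant $C$ such that
\begin{equation}\label{eq:tail}
\Pb\big\{\|w(t)\|_r^2\le e^{(2r+1)\gamma t}\big\}\le C/t,\qquad t\ge2 .
\end{equation}
Moreover, almost surely,
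\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}\frac1t\log\|w(t)\|_r^2\ge(2r+1)\lambda .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:markov}
For a Markov medium, $|\lambda-\lambda_2\eps^2|\le C\eps^3$, where
\begin{equation}\label{eq:lambda2}
\lambda_2=\frac d{2(2\pi)^d}\int_{\R^d}k_1^2\,\hat R(k_1,k)\,dk .
\end{equation}
If $d\ge2$, then $\lambda_2>0$. If $d=1$, then $\lambda_2>0$ unless $\hat R(k,k)\equiv0$. Whenever $\lambda_2>0$, there is $\eps_0>0$ such that, for each fixed $\eps<\eps_0$, the energy of each nonzero compactly supported wave grows exponentially almost surely.
\end{theorem}

\begin{theorem}\label{thm:poisson}
For every Poisson medium, in every dimension, $\lambda>0$. Moreover \eqref{eq:growth} holds almost surely for each nonzero $w^\ini\in\HH$ and each $r>-\frac12$, with no condition on the support.
\end{theorem}

\subsection{Comments on the growth rate}
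By \eqref{eq:apriori}, the growth cannot be faster than exponential. The lower bound on the rate does not depend on the initial condition, and in particular not on its wavelength.

The factor $2r+1$ comes from the wave action, which is the energy divided by the frequency. A high frequency packet keeps its action, so its squared $H^r$ norm is proportional to $|\Xi(t)|^{2r+1}$.

If the medium depends on time only, then $\Xi$ is constant and $\lambda=0$. If it depends on position only, then $c|\Xi|$ is constant and again $\lambda=0$. The amplification proved here therefore needs both dependences. It is a different mechanism from the parametric resonance of \cite{SLS,CCPS,G}.

\section{Outline of the proof}\label{sec:outline}
The equation conserves a symplectic form, which pairs $H^s$ with $H^{-1-s}$. A solution must therefore grow if it has a nonzero pairing with another solution that decays in the dual norm. When rays gain frequency, norms of index below $-\frac12$ decay in mean square, up to an error at bounded frequencies. That error may well dominate for a single solution.

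However, in a region of diameter $T$ there are only $O(T^d)$ degrees of freedom at bounded frequencies. We consider $N\gg T^d$ solutions together and show that the error changes the logarithm of the volume that they span by only $O(T^{d+1})$ up to time $T$. The decay contributes an amount of order $NT$. Hence the volume spanned by $N$ suitably paired solutions grows. We choose the initial conditions of the latter to be translates of $w^\ini$ on a grid of mesh of order $1/T$. Hadamard's inequality then shows that most of these solutions grow. By (A2) their norms have the same law, so each of them grows with high probability.

This section contains the two deterministic constructions that we need.

\subsection{Construction of the test operator}
Set $v=M^{1/2}w$. Then
\[
\partial_tv=Av+\Omega v,\qquad A=M^{1/2}JM^{1/2},\qquad\Omega=\tfrac12(\partial_tM)M^{-1}.
\]
The operator $A$ is skew-symmetric with principal part $cJ$. Its Weyl symbol is therefore $iH+a_0$, where $H=h(\pi_+-\pi_-)$ and $a_0(t,x)$ is skew-Hermitian. The matrix $\Omega$ is the sum of $\frac{\partial_tc}{2c}I$ and a scalar multiple of $\mathrm{diag}(I,-I)$. The last matrix anticommutes with $H$, so
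\begin{equation}\label{eq:Omega}
\pi_\pm\Omega\pi_\pm=\frac{\partial_tc}{2c}\,\pi_\pm .
\end{equation}

Fix $s\in[-1,0]$, $t_0\ge0$ and $t_1=t_0+\tau$. For $t\in[t_0,t_1]$, let $(X,\Xi)$ be the ray at $(x,\xi)$ at time $t$, and define
\begin{equation}\label{eq:g}
g_-(t,x,\xi)=\frac{c(t_1,X(t_1))}{c(t,x)}\,|\xi|^{2s}e^{(2s+1)S_{t,t_1}(x,\xi)},\qquad g_+(t,x,\xi)=g_-(t,x,-\xi).
\end{equation}
The product $hg_-$ is constant along rays. It follows that
\begin{equation}\label{eq:transport}
\partial_tg_\pm\pm\{g_\pm,h\}+\frac{\partial_tc}c\,g_\pm=0,\qquad g_\pm(t_1)=|\xi|^{2s}.
\end{equation}
Let $f_0=g_+\pi_++g_-\pi_-$. Let $\chi(\xi)\in[0,1]$ be smooth, equal to $0$ for $|\xi|\le\frac12$ and to $1$ for $|\xi|\ge1$.

\begin{lemma}\label{lem:egorov}
There is a deterministic constant $C_{s,\tau}$ such that every solution in $\HH$ satisfies
\[
\|v(t_1)\|_s^2\le\big\langle\Op(\chi f_0(t_0))v(t_0),v(t_0)\big\rangle+C_{s,\tau}\|w(t_0)\|_{s-1/2}^2 .
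\]
\end{lemma}

\begin{proof}
By density we may assume that $w$ is smooth. Let $Q=\Op(\chi(f_0+f_1))$, with a corrector $f_1$ homogeneous of degree $2s-1$. Then
\[
\frac d{dt}\langle Qv,v\rangle=\big\langle(\partial_tQ+[Q,A]+Q\Omega+\Omega Q)v,v\big\rangle .
\]
Since $[f_0,H]=0$, the symbol on the right has no term of degree $2s+1$. Its term of degree $2s$ is $\varrho+i[f_1,H]$, where
\[
\varrho=\partial_tf_0+\tfrac12\big(\{f_0,H\}-\{H,f_0\}\big)+[f_0,a_0]+f_0\Omega+\Omega f_0 .
\]
Differentiating $\pi_k^2=\pi_k$ gives $\pi_j(\partial_\xi\pi_k)\pi_j=0$ for all $j,k\in\{0,+,-\}$. The projections do not depend on $(t,x)$. Hence $\pi_0\varrho\pi_0=0$, and by \eqref{eq:Omega} and \eqref{eq:transport},
\[
\pi_\pm\varrho\pi_\pm=\Big(\partial_tg_\pm\pm\{g_\pm,h\}+\frac{\partial_tc}cg_\pm\Big)\pi_\pm=0 .
\]
Only cross modes remain. With $h_\pm=\pm h$ and $h_0=0$, they are cancelled by
\[
f_1=\sum_{j\ne k}\frac{\pi_j\varrho\pi_k}{i(h_j-h_k)} .
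\]
By (A1), all these symbols have deterministic bounds that depend on $s$ and $\tau$ but not on $t_0$. Thus $|\frac d{dt}\langle Qv,v\rangle|\le C\|v\|^2_{s-1/2}$. The contribution of $f_1$ to $\langle Qv,v\rangle$ obeys the same bound.

At time $t_1$ we have $\langle\xi\rangle^{2s}I-\chi f_0=\chi|\xi|^{2s}\pi_0$ modulo $\Sy^{2s-1}$. Since $w\in\HH$,
\[
(\chi\pi_0)(D)v=[(\chi\pi_0)(D),M^{1/2}]w .
\]
This commutator has order $-1$, because $\pi_0$ commutes with $M$. So $\|v(t_1)\|_s^2$ and $\langle Qv,v\rangle(t_1)$ differ by at most $C\|w(t_1)\|_{s-1/2}^2$. We integrate in time and use \eqref{eq:apriori}.
\end{proof}

\subsection{Construction of the dual waves}
Given $\phi^\ini\in C_c^\infty$, let $\tilde w$ solve \eqref{eq:wave} with initial condition $J\phi^\ini$, and set
\[
\phi(t)=\phi^\ini+\int_0^t(M\tilde w)(t')\,dt' .
\]
Then $\phi(t)\in C_c^\infty$, $J\phi=\tilde w$ and $\partial_t\phi=MJ\phi$. Since $J$ is skew-symmetric, any solution $w$ in any Sobolev space satisfies
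\begin{equation}\label{eq:pairing}
\frac d{dt}\langle w(t),\phi(t)\rangle=\langle JMw,\phi\rangle+\langle w,MJ\phi\rangle=0 .
\end{equation}
For $L\ge1$, let $\chi_L(x)=\chi_1(x/L)$, where $\chi_1\in C_c^\infty$ equals $1$ near the closed unit ball.

\begin{lemma}\label{lem:pairing}
Let $s\in[-1,0]$ and $w^\ini\in\HH$. If $w(t)$ and $\tilde w(t)$ are supported in $B(0,L)$, then
\[
|\langle w^\ini,\phi^\ini\rangle|\le CL^{d+1}\|w(t)\|_s\|\tilde w(t)\|_{-1-s}.
\]
\end{lemma}

\begin{proof}
We evaluate the pairing at time $t$. Since $\pi_0\hat w=0$ and $|(I-\pi_0)\hat\phi|=|\hat{\tilde w}|/|\xi|$, it is bounded by $\int|\hat w||\hat{\tilde w}||\xi|^{-1}d\xi$. On $|\xi|\ge1$ we use the Cauchy--Schwarz inequality. For $|\xi|\le1$, testing against $\chi_Le^{i\xi\cdot x}$ and $x\chi_Le^{i\xi\cdot x}$ gives
\[
|\hat w(\xi)|\le CL^{d/2}\|w\|_{-1},\qquad|\nabla\hat{\tilde w}(\xi)|\le CL^{d/2+1}\|\tilde w\|_{-1}.
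\]
Finally $\hat{\tilde w}(0)=0$ because $\tilde w=J\phi$, which removes the singularity at the origin.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We first average Lemma \ref{lem:egorov}. We then bound Gram determinants from above at time $T$ and from below at time $0$, and compare the two bounds.

\subsection{Decay of the second moment}
\begin{proposition}\label{prop:LY}
There is $C_0\ge1$, depending only on the bounds in (A1), with the following property. Let $s\in[-1,0]$ and $\tau,m>0$ satisfy
\begin{equation}\label{eq:m}
\E\{e^{(2s+1)S_{t,t+\tau}(x,\xi)}\,|\,\F_t\}\le m\quad\text{a.s., for all }t,x,\xi .
\end{equation}
Then there are a constant $C$ and a Fourier projection $\Pi$ onto a bounded ball, both deterministic, such that for every $t\ge0$ and every solution in $\HH$,
\begin{equation}\label{eq:LY}
\E\{\|w(t+\tau)\|_s^2\,|\,\F_t\}\le C_0m\|w(t)\|_s^2+C\|\Pi w(t)\|^2 .
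\end{equation}
\end{proposition}

\begin{proof}
Take $t_0=t$ in Lemma \ref{lem:egorov} and integrate against the conditional law of the medium given $\F_t$. The function $v(t)$ is $\F_t$-measurable. The symbol $\E\{\chi f_0(t)|\F_t\}$ has deterministic bounds in $\Sy^{2s}$. By \eqref{eq:g} and \eqref{eq:m}, it is at most $5(c_+/c_-)m\langle\xi\rangle^{2s}I$. Multiplication by $M^{\pm1/2}$ is bounded on $H^s$, uniformly for $s\in[-1,0]$. Proposition \ref{prop:calculus}(iii) therefore gives
\[
\E\{\|w(t+\tau)\|_s^2\,|\,\F_t\}\le C_1m\|w(t)\|_s^2+C'\|w(t)\|_{s-1/2}^2 ,
\]
where $C_1\ge1$ does not depend on $s$, $\tau$ or $m$. Outside a large ball, $C'\langle\xi\rangle^{-1}\le C_1m$. This proves \eqref{eq:LY} with $C_0=2C_1$.
\end{proof}

\subsection{Gram determinants}
\begin{lemma}\label{lem:gram}
Assume \eqref{eq:m}. Let $w_1,\dots,w_N$ be solutions in $\HH$ that are supported in $B(0,L)$ for $0\le t\le k\tau$, where $k$ is an integer and $L\ge1$. Let $G(t)$ be their Gram matrix in $H^s$. Then
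\[
\E\log\det\big(I+(C_0m)^{-k}G(k\tau)\big)\le\sum_{i=1}^N\|w_i(0)\|_s^2+CkL^d ,
\]
where $C$ does not depend on $N$, $k$, $L$ or the solutions.
\end{lemma}

\begin{proof}
Define $W_j:\CC^N\to H^s$ by $W_ju=(C_0m)^{-j/2}\sum_iu_iw_i(j\tau)$. Applying \eqref{eq:LY} to linear combinations of the $w_i$ gives, for $j<k$, the matrix inequality
\[
\E\{W_{j+1}^*W_{j+1}\,|\,\F_{j\tau}\}\le W_j^*W_j+W_j^*\mathcal K^*\mathcal KW_j .
\]
Here $\mathcal K:H^s\to L^2$ is a constant multiple of $\Pi\chi_L$. If $B$ is the ball that defines $\Pi$, the Hilbert--Schmidt norm of $\mathcal K$ satisfies
\[
\|\mathcal K\|_{HS}^2\le C\int_B\|\chi_Le^{i\xi\cdot x}\|_{-s}^2\,d\xi\le CL^d .
\]
The function $\log\det$ is concave on positive matrices. By Jensen's inequality and the identity $\det(I+UU')=\det(I+U'U)$,
\begin{align*}
\E\{\log\det(I+W_{j+1}^*W_{j+1})\,|\,\F_{j\tau}\}
\le{}&\log\det(I+W_j^*W_j)\\
&+\log\det\big(I+\mathcal KW_j(I+W_j^*W_j)^{-1}W_j^*\mathcal K^*\big).
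\end{align*}
We have $W_j(I+W_j^*W_j)^{-1}W_j^*\le I$, however large $W_j$ may be. So the last term is at most $\|\mathcal K\|^2_{HS}$. We sum over $j$ and use $\log\det(I+G(0))\le\operatorname{Tr}G(0)$.
\end{proof}

\subsection{Translates of the initial condition}
For use in Section \ref{sec:general}, we keep track of the dependence on the data. Let $K\ge1$ and $T\ge2$, and assume
\begin{equation}\label{eq:data}
w^\ini\in\HH,\qquad\operatorname{supp}w^\ini\subset B(0,K),\qquad\|w^\ini\|\le K,\qquad\max_{|\xi|\le K}|\widehat{w^\ini}(\xi)|\ge\frac1{KT}.
\end{equation}
Fix a smooth even probability density $\rho$ supported in $B(0,1/K)$. Then $\hat\rho\ge\frac12$ for $|\xi|\le K$. Set $\psi=\rho*w^\ini$ and $\phi^\ini=\rho*\psi$. A subscript $y$ on these functions denotes translation by $y$. For a finite set $Y\subset\R^d$, let $\mathsf P_Y$ be the matrix with entries
\[
\langle w^\ini_y,\phi^\ini_{y'}\rangle=\langle\psi_y,\psi_{y'}\rangle=\frac1{(2\pi)^d}\int|\hat\psi(\xi)|^2e^{i\xi\cdot(y'-y)}d\xi,\qquad y,y'\in Y .
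\]

\begin{lemma}\label{lem:toeplitz}
Under \eqref{eq:data}, for all $0<\delta\le1$ and all finite $Y\subset\delta\Z^d$,
\[
\log\det\mathsf P_Y\ge-C_K(\delta^{-1}+\log T)\,|Y| .
\]
\end{lemma}

\begin{proof}
Choose $\xi_0$ with $|\hat\psi(\xi_0)|\ge1/(2KT)$. Let $d\bar\xi$ be normalized Lebesgue measure on the cube $\xi_0+[-\pi/\delta,\pi/\delta]^d$. The functions $e^{i\xi\cdot y}$, $y\in Y$, are orthonormal in $L^2(d\bar\xi)$.

We begin with the classical argument for Szeg\H o's inequality. Since $\delta\le1$, the matrix $\mathsf P_Y$ dominates the matrix of the quadratic form $\int|\hat\psi|^2|u|^2d\bar\xi$ on the span of these exponentials. Let $(u_i)$ be an orthonormal eigenbasis of that form. Then $\sum_i|u_i|^2=|Y|$ pointwise, and Jensen's inequality gives
\begin{equation}\label{eq:szego}
\log\det\mathsf P_Y\ge\sum_i\log\int|\hat\psi|^2|u_i|^2d\bar\xi\ge|Y|\int\log|\hat\psi|^2d\bar\xi .
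\end{equation}

Next, a subharmonic function $u\le0$ on the disc $|z|<2$ satisfies
\begin{equation}\label{eq:subharmonic}
\int_{-1}^1|u(x)|\,dx\le C|u(0)| .
\end{equation}
Indeed, by the Riesz representation, $-u$ is a nonnegative harmonic function plus a superposition of Green functions. Harnack's inequality gives \eqref{eq:subharmonic} for the harmonic part and for Green functions with pole in $|z|>\frac32$. For the other poles, the integral over $[-1,1]$ is uniformly bounded, and the value at $0$ is bounded below.

Applying \eqref{eq:subharmonic} in one variable at a time gives $\int_{[-1,1]^d}|u|\le C^d|u(0)|$ for every plurisubharmonic $u\le0$ on the polydisc of radius $2$. Now $\hat\psi$ is entire, and $|\hat\psi(\xi)|\le C'_Ke^{(K+1)|\operatorname{Im}\xi|}$. We may therefore take
\[
u(z)=\log|\hat\psi(\xi_0+\pi z/\delta)|-C_K''/\delta
\]
with $C''_K$ large. Since $|u(0)|\le\log(2KT)+C''_K/\delta$, the lemma follows from \eqref{eq:szego}.
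\end{proof}

\subsection{Growth of a single wave}
\begin{proposition}\label{prop:quant}
Let $\gamma<\lambda$, $r>-\frac12$ and $K\ge1$. There is a constant $C$ such that, for all $T\ge2$ and all $w^\ini$ satisfying \eqref{eq:data},
\[
\Pb\big\{\|w(T)\|_r^2\le e^{(2r+1)\gamma T}\big\}\le C/T .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:apriori}, and because $\gamma$ can be increased slightly, it suffices to treat large multiples $T=k\tau$ of a time step $\tau$ of our choice.

\emph{Choice of the parameters.} Fix $\gamma'\in(\gamma,\lambda)$, and then $\tau_0$ with $\ell(\tau_0)>\gamma'\tau_0$. For a sufficiently small $\theta\in(0,\min(1,2r+1)]$, Hoeffding's lemma gives
\[
\E\{e^{-\theta S_{t,t+\tau_0}}\,|\,\F_t\}\le e^{-\theta\ell(\tau_0)+\theta^2b^2\tau_0^2/2}\le e^{-\theta\gamma'\tau_0}.
\]
Set $\eta=\theta(\gamma'-\gamma)/4$, and choose a multiple $\tau$ of $\tau_0$ with $C_0\le e^{\eta\tau}$. Let
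\[
s_1=\tfrac12(\theta-1),\qquad s_2=-1-s_1 .
\]
Since $2s_2+1=-\theta$, successive conditioning gives \eqref{eq:m} for $s=s_2$ with $m=e^{-\theta\gamma'\tau}$. For $s=-\frac12$, \eqref{eq:m} holds with $m=1$.

Let $\delta=4C_K/(\eta T)$ and $\Gamma=\delta\Z^d\cap[-T,T]^d$. For large $T$ we have $\delta\le1$ and $N:=|\Gamma|\ge T^{2d}/C$. For $y\in\Gamma$, let $w_y$ and $\tilde w_y$ be the solutions with initial conditions $w^\ini_y$ and $J\phi^\ini_y$, all in the same realization of the medium. Up to time $T$ they are supported in a ball $B(0,L)$ with $L\le CT$.

\emph{Upper bounds for the volumes.} Let $G^{(s)}$ be the Gram matrix of the $w_y(T)$ in $H^s$, and $\tilde G$ that of the $\tilde w_y(T)$ in $H^{s_2}$. Define
\[
\Delta_0=\log\det\big(I+e^{-\eta T}G^{(-1/2)}\big),\qquad\Delta_1=\log\det\big(I+e^{(\theta\gamma'-\eta)T}\tilde G\big).
\]
Lemma \ref{lem:gram} gives
\begin{equation}\label{eq:Delta}
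\E\{\Delta_0+\Delta_1\}\le CN+CT^{d+1}.
\end{equation}
Consider the random set
\[
Y=\big\{y\in\Gamma:\|w_y(T)\|_r^2\le e^{(2r+1)\gamma T}\big\},
\]
and denote principal submatrices by a subscript $Y$. For nonnegative matrices $U$ and $U'$, we have
\[
\det U_Y\le\det(I+U_Y)\le\det(I+U),\qquad\det(U+U')\le\det(I+U)\det(I+U').
\]
In particular,
\begin{equation}\label{eq:det1}
\det\tilde G_Y\le e^{-(\theta\gamma'-\eta)T|Y|}e^{\Delta_1}.
\end{equation}
Let $\Lambda=e^{\gamma T}$. Since $0<\theta\le2r+1$, considering the cases $\langle\xi\rangle\ge\Lambda$ and $\langle\xi\rangle\le\Lambda$ shows that
\[
\langle\xi\rangle^{\theta-1}\le\Lambda^\theta\big(\Lambda^{-2r-1}\langle\xi\rangle^{2r}+\langle\xi\rangle^{-1}\big).
\]
Therefore
\[
G_Y^{(s_1)}\le e^{(\theta\gamma+\eta)T}\big(\Lambda^{-2r-1}G_Y^{(r)}+e^{-\eta T}G_Y^{(-1/2)}\big).
\]
By the definition of $Y$, the diagonal entries of $I+\Lambda^{-2r-1}G_Y^{(r)}$ are at most $2$. Hadamard's inequality now gives
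\begin{equation}\label{eq:det2}
\det G_Y^{(s_1)}\le e^{(\theta\gamma+\eta)T|Y|}\,2^{|Y|}e^{\Delta_0}.
\end{equation}

\emph{Comparison with the conserved pairing.} Apply Lemma \ref{lem:pairing} to linear combinations of the $w_y$ and of the $\tilde w_y$, $y\in Y$. It shows that the form with matrix $\mathsf P_Y$ has norm at most $CT^{d+1}$ for the two Hermitian structures $G_Y^{(s_1)}$ and $\tilde G_Y$. Together with \eqref{eq:det1} and \eqref{eq:det2}, this yields
\[
(\det\mathsf P_Y)^2\le(CT^{d+1})^{2|Y|}\det G_Y^{(s_1)}\det\tilde G_Y\le\big(C'T^{2d+2}e^{-2\eta T}\big)^{|Y|}e^{\Delta_0+\Delta_1}.
\]
By Lemma \ref{lem:toeplitz} and the choice of $\delta$, the left side is at least $(T^{-2C_K}e^{-\eta T/2})^{|Y|}$. Hence, for $T$ beyond a deterministic threshold,
\[
\eta T|Y|\le\Delta_0+\Delta_1 .
\]
By (A2), each $\|w_y(T)\|_r$ has the law of $\|w(T)\|_r$. Taking expectations and using \eqref{eq:Delta}, we obtain
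\[
\Pb\big\{\|w(T)\|_r^2\le e^{(2r+1)\gamma T}\big\}=\frac{\E|Y|}N\le\frac CT+\frac{CT^d}N\le\frac{C'}T .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nonzero compactly supported $w^\ini\in\HH$ satisfies \eqref{eq:data} with $K$ independent of $T$. This gives \eqref{eq:tail}. We apply the Borel--Cantelli lemma at the times $k^3$. The gaps between these times are $o(k^3)$, so \eqref{eq:apriori} extends the lower bound on the rate to all times. Letting $\gamma$ increase to $\lambda$ along a sequence proves \eqref{eq:growth}.
\end{proof}

\section{Acceleration of rays}\label{sec:rays}
Let $n=\Xi/|\Xi|$, and let $\nabla^\perp$ be the component of the gradient orthogonal to $n$. Along a ray,
\begin{equation}\label{eq:rays}
\dot X=cn,\qquad\dot n=-\nabla^\perp c,\qquad\dot S=-n\cdot\nabla c .
\end{equation}

\subsection{Markov media}
The constant $\lambda_2$ is the drift that one expects from a diffusion approximation of the type in \cite{KP}. We need an estimate valid for all times at fixed $\eps$.

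\begin{proof}[Proof of Theorem \ref{thm:markov}]
Let $F(\omega,x,n)$ be bounded together with each derivative in $(x,n)$, and assume $\mu(F(\cdot,x,n))=0$. By \eqref{eq:gap}, the corrector
\[
\mathcal RF(\omega,x,n)=\int_0^\infty P_t[F(\cdot,x+tn,n)](\omega)\,dt
\]
is also bounded together with each derivative. Introduce
\[
\mathcal B_\eps=(c-1)\,n\cdot\nabla_x-\nabla^\perp c\cdot\nabla_n=\eps\mathcal B+O(\eps^2),\qquad
\mathcal B=\mathsf v\,n\cdot\nabla_x-\nabla^\perp\mathsf v\cdot\nabla_n .
\]
We claim that, uniformly in $\tau$, $\eps$ and the starting point,
\begin{equation}\label{eq:corrector}
\E\Big\{\int_0^\tau(F-\mathcal B_\eps\mathcal RF)(\omega_t,X_t,n_t)\,dt\,\Big|\,\F_0\Big\}=O(1).
\end{equation}
To see this, write
\[
F(\omega_u,X_u,n_u)=F(\omega_u,X_0+un_0,n_0)+\int_0^u\frac d{dt}F\big(\omega_u,X_t+(u-t)n_t,n_t\big)dt .
\]
The first term on the right has conditional mean $O(e^{-au})$. By \eqref{eq:rays}, the conditional mean of the integrand given $\F_t$ is $\mathcal B_\eps P_{u-t}[F(\cdot,x+(u-t)n,n)]$, evaluated at $(\omega_t,X_t,n_t)$. This is $O(e^{-a(u-t)/2})$. We integrate over $0\le t\le u\le\tau$. Extending the $u$ integral to infinity costs $O(1)$, which proves \eqref{eq:corrector}.

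Let $F_1=-n\cdot\nabla\mathsf v$, so that $\dot S=\eps F_1+\eps^2\mathsf vF_1+O(\eps^3)$. Set $F_2=\mathsf vF_1+\mathcal B\mathcal RF_1$. By invariance under isometries, $\mu(F_2)$ does not depend on $(x,n)$. We apply \eqref{eq:corrector} first to $F_1$ and then to $F_2-\mu(F_2)$, and find
\[
\E\{S_{0,\tau}\,|\,\F_0\}=\big(\eps^2\mu(F_2)+O(\eps^3)\big)\tau+O(1).
\]
The same holds from any initial time. Thus $\lambda=\eps^2\mu(F_2)+O(\eps^3)$.

To compute $\mu(F_2)$, let $\Psi=\mathcal RF_1$. Translation invariance gives $\mu(\mathsf vF_1)=0$ and $\mu(\mathsf v\,n\cdot\nabla_x\Psi)=\mu(F_1\Psi)$. Moreover $-\nabla^\perp\mathsf v=\nabla_nF_1$, and $F_1$ is a spherical harmonic of degree one. Hence
\[
-\int_{\mathbb S^{d-1}}\nabla^\perp\mathsf v\cdot\nabla_n\Psi\,dn=(d-1)\int_{\mathbb S^{d-1}}F_1\Psi\,dn .
\]
It follows that
\[
\mu(F_2)=d\,\mu(F_1\Psi)=-d\int_0^\infty(\partial_{x_1}^2R)(t,te_1)\,dt=\lambda_2 .
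\]
The last step uses Fourier inversion and the fact that $R$ is even in $t$ and radial in $x$.

If $\lambda_2=0$, then $\hat R(k_1,k)\equiv0$. For $d\ge2$, isotropy then gives $\hat R(\varpi,k)=0$ whenever $|\varpi|\le|k|$. Since $R$ is a Schwartz function and $|R|\le Ce^{-a|t|}$, we have $|R|\le Ce^{-a|t|/2}\langle x\rangle^{-d-1}$. So $\hat R$ is analytic in $\varpi$ and must vanish identically, which is excluded. The last assertion of the theorem follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Poisson media}
The value $c(t,x)$ in \eqref{eq:poisson} depends only on the points in $(t-1,t)\times B(x,1)$. We call the medium built from the points with $t_j>t$ alone the \emph{fresh medium} at time $t$. It is independent of $\F_t$, and its law is invariant under isometries of $\R^d$. With $t$ as the origin of time, it is admissible.

\begin{lemma}\label{lem:pulse}
Let $\zeta\ne0$ and $c=e^{\zeta\varphi}$. Then $S_{0,1}$ does not vanish identically.
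\end{lemma}

\begin{proof}
Let $\Phi^0_t$ be the ray flow for $c=1$. Let $\Phi$ be the ray map of the pulse from time $0$ to time $1$, followed by $\Phi^0_{-1}$. This map is symplectic and equals the identity for $|x|>2$. If $S_{0,1}\equiv0$, then $\Phi$ preserves $|\xi|$, so it commutes with $\Phi^0_t$. Every free ray leaves the ball $|x|\le2$, and therefore $\Phi$ is the identity. In particular, $|X(1)-X(0)|=1$ for every ray.

If $\zeta<0$, this fails for any ray through a point where $\varphi>0$. If $\zeta>0$, choose $x_0$ so that the line $(t,x_0+te_1)$ meets $\{\varphi>0\}$. Maximize $e_1\cdot(x(1)-x_0)$ over the compact set of curves with $x(0)=x_0$ and $|\dot x|\le c(t,x)$. The solution of $\dot x=ce_1$ shows that the maximum exceeds $1$. By Pontryagin's principle, a maximizer has a nonvanishing costate $\xi$, with $\xi(1)=e_1$, such that $\dot x=c\,\xi/|\xi|$ and $\dot\xi=-|\xi|\nabla c$. It is thus a ray, and we again have a contradiction.
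\end{proof}

The next proof derives a positive drift from conservation of volume. This idea is familiar for stochastic flows \cite{B} and for Fermi acceleration in billiards \cite{GRT}.

\begin{proposition}\label{prop:positive}
The Poisson medium and the fresh medium have the same ray exponent $\lambda$, and $\lambda>0$.
\end{proposition}

\begin{proof}
\emph{Regeneration.} Call a time $t$ \emph{clear} for a ray if no point lies in $(t-1,t]\times B(X(t),2+c_+)$. After such a time, the ray coincides with a ray of the fresh medium at time $t$. The time $t+1$ is clear if $(t,t+1]\times B(X(t),2+2c_+)$ is empty. Given $\F_t$, this has a fixed probability $p_0>0$.

Let $\bar S_\tau$ denote $S_{0,\tau}$ in the fresh medium at time $0$. Its law does not depend on the starting point. Set $f(\tau)=\E\bar S_\tau$. In either medium, start a ray at time $t$, and let $\sigma\ge1$ be the first integer for which $t+\sigma$ is clear. Then $\Pb\{\sigma>k|\F_t\}\le(1-p_0)^k$. The increment of $\log|\Xi|$ over $[t+\sigma,t+\sigma+\tau]$ has conditional mean $f(\tau)$, and it differs from $S_{t,t+\tau}$ by at most $2b\sigma$. Hence
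\[
\big|\E\{S_{t,t+\tau}\,|\,\F_t\}-f(\tau)\big|\le2b/p_0 .
\]
So both media have the exponent $\lambda=\lim f(\tau)/\tau$. The same bound gives $|f(t+\tau)-f(t)-f(\tau)|\le2b/p_0$, and therefore
\begin{equation}\label{eq:additive}
|f(\tau)-\lambda\tau|\le2b/p_0 .
\end{equation}

\emph{Conservation of volume.} In the fresh medium, consider the set of $(x,\xi)$ with $|x|\le L$ and $|\Xi(\tau)|\le1$. By Liouville's theorem and the bound on the speed, its volume lies between $|B_{L-c_+\tau}||B_1|$ and $|B_{L+c_+\tau}||B_1|$, where $B_L=B(0,L)$. Polar coordinates in $\xi$ show that its expected volume is $|B_L||B_1|\,\E e^{-d\bar S_\tau}$. Letting $L\to\infty$ gives
\[
\E e^{-d\bar S_\tau}=1 .
\]
Thus the negative part of $\bar S_\tau$ has mean at most $1/d$. If $\lambda\le0$, then \eqref{eq:additive} implies
\begin{equation}\label{eq:tight}
\sup_\tau\E|\bar S_\tau|<\infty .
\end{equation}

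\emph{Fluctuations.} Follow the ray that starts from $(0,e_1)$ in the fresh medium. Let $0=\sigma_0<\sigma_1<\dots$ be its clear integer times, and let $Z_k=\bar S_{\sigma_k}-\bar S_{\sigma_{k-1}}$. By regeneration and isotropy, the pairs $(\sigma_k-\sigma_{k-1},Z_k)$ are independent and identically distributed, with exponential tails.

We have $\Pb\{Z_1\ne0\}>0$. Indeed, fix $\zeta\ne0$ in the support of $\nu$. By Lemma \ref{lem:pulse} and the symmetry of $\varphi$, there is $y$ such that a single point $(\frac12,y,\zeta)$ gives $\bar S_2\ne0$. This remains true for nearby points. With positive probability, one such point is the only point in a large cylinder $(0,2]\times B_L$. Then the time $2$ is clear and $\bar S_2\ne0$, so the $Z_k$ cannot all vanish almost surely.

We now use the law of large numbers and the central limit theorem for regenerative processes \cite[Chapter VI]{A}. If $\E Z_1\neq0$, then $\bar S_\tau/\tau\to\E Z_1/\E\sigma_1\ne0$. If $\E Z_1=0$, then $\bar S_\tau/\sqrt\tau$ converges in law to a Gaussian of variance $\E Z_1^2/\E\sigma_1>0$. Both cases contradict \eqref{eq:tight}.
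\end{proof}

\section{Initial conditions without compact support}\label{sec:general}
It remains to prove the second assertion of Theorem \ref{thm:poisson}. Changing the amplitude of one pulse changes the solution by a compactly supported wave. Proposition \ref{prop:quant} applies to that wave, so two different amplitudes rarely both lead to slow growth.

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
We have $\lambda>0$ by Proposition \ref{prop:positive}. Let $w^\ini\in\HH$ be nonzero. Write $M=c^\Theta$ with $\Theta=\mathrm{diag}(2\kappa I,(2-2\kappa)I)\ge0$. Choose $(t_*,x_*)$ and $\delta_0\in(0,\frac14)$ such that $\varphi>0$ on the space-time ball of radius $2\delta_0$ about $(t_*,x_*)$.

\emph{An isolated pulse that meets the wave.} For an integer $k\ge0$, let $w^k$ be the solution in the medium built from the points with $t_j\le k$. It is $\F_k$-measurable, and $\partial_tw^k=Jw^k$ for $t>k+\frac12$. The function $\Theta w^k$ cannot vanish on an open interval of such times. Otherwise one of its components $q,p$ would vanish there, the equation would give $Jw^k=0$, and $w^k\in\HH$ would be zero.

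Let $y_k$ be the first point, in a fixed enumeration of $\mathbb Q^d$, such that $\Theta w^k\not\equiv0$ on the ball of radius $\delta_0$ about $(k+1+t_*,y_k+x_*)$. Set $L_0=10(1+c_+)$. Let $O_k$ be the event that $(k,k+3]\times B(y_k,L_0)$ contains exactly one point, and that this point is within distance $\delta_0$ of $(k+1,y_k)$. Then $O_k\in\F_{k+3}$, and $\Pb\{O_k|\F_k\}$ is a positive constant. Almost surely some $O_k$ occurs, so it suffices to prove \eqref{eq:growth} on each $O_k$.

On $O_k$, we condition on the whole Poisson process up to time $k+3$, except for the amplitude $\zeta$ of the distinguished point. The law of $\zeta$ is then proportional to $\nu$, and $\zeta$ is independent of the later points. Constants may now depend on the conditioning. The distinguished point is active. Let $\varphi_*$ be its translate of $\varphi$, and let
\[
M_\zeta=M_0e^{\zeta\varphi_*\Theta},\qquad U_\zeta(t,t'),\qquad w_\zeta
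\]
be the corresponding coefficient, propagator and solution. By finite speed of propagation, the solution for $\zeta=0$ equals $w^k$ on the support of $\varphi_*$. By the choice of $y_k$,
\begin{equation}\label{eq:hit}
\varphi_*\Theta w^k\not\equiv0 .
\end{equation}

\emph{Dependence on the amplitude.} By Duhamel's formula,
\[
z_{\zeta,\zeta'}:=(w_\zeta-w_{\zeta'})(k+3)=\int_k^{k+3}U_\zeta(k+3,t)\,J\big((M_\zeta-M_{\zeta'})w_{\zeta'}\big)\,dt .
\]
These functions belong to $\HH$, are bounded in $L^2$, and are supported in $B(y_k,1+3c_+)$. The propagators are strongly continuous in $\zeta$ on each Sobolev space. So $z_{\zeta,\zeta'}/(\zeta-\zeta')$ extends to a continuous map from $[-\zeta_*,\zeta_*]^2$ to $H^{-1}$, with diagonal value
\[
z'_\zeta=\int_k^{k+3}U_\zeta(k+3,t)\,J(\varphi_*\Theta M_\zeta w_\zeta)\,dt .
\]
We claim that $z'_\zeta\ne0$. Suppose that $z'_\zeta=0$, and pair it with the dual wave issued at time $k$ from $\phi\in C_c^\infty$. By \eqref{eq:pairing},
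\[
\int_k^{k+3}\big\langle\varphi_*\Theta M_\zeta w_\zeta,\,U_\zeta(t,k)J\phi\big\rangle dt=0 .
\]
Letting $J\phi\to w(k)$ in $\HH$ gives $\int\langle\varphi_*\Theta M_\zeta w_\zeta,w_\zeta\rangle dt=0$. Since $\varphi_*\Theta\ge0$, we get $\varphi_*\Theta w_\zeta=0$. Then $M_\zeta w_\zeta=M_0w_\zeta$, so $w_\zeta$ is the solution for amplitude zero. This contradicts \eqref{eq:hit}.

On $H^{-1}$ distributions with support in a fixed ball, the value of the Fourier transform at a given frequency is a continuous functional. By compactness of the diagonal, there is therefore $K\ge1+3c_+$ such that
\begin{equation}\label{eq:immersion}
\|z_{\zeta,\zeta'}\|\le K,\qquad\max_{|\xi|\le K}|\hat z_{\zeta,\zeta'}(\xi)|\ge\frac{|\zeta-\zeta'|}K\qquad\text{whenever }|\zeta-\zeta'|\le\frac1K .
\end{equation}

\emph{Two amplitudes.} After time $k+3$ the medium does not depend on $\zeta$. It agrees with the fresh medium at time $k+3$ on $[k+3,k+4]\times B(y_k,L_0-1)$, and everywhere after time $k+4$. Hence $w_\zeta-w_{\zeta'}$ evolves from $z_{\zeta,\zeta'}$ as a wave in that fresh medium, which is independent of the conditioning.

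Fix $\gamma<\lambda$. Let $\iota_T(\zeta)$ be the indicator of the event $\|w_\zeta(k+3+T)\|_r^2\le e^{(2r+1)\gamma T}$. If $\iota_T(\zeta)=\iota_T(\zeta')=1$, then
\[
\|(w_\zeta-w_{\zeta'})(k+3+T)\|_r^2\le4e^{(2r+1)\gamma T}.
\]
For $1/T\le|\zeta-\zeta'|\le1/K$, a translate of $z_{\zeta,\zeta'}$ satisfies \eqref{eq:data}, by \eqref{eq:immersion}. Proposition \ref{prop:quant}, with a slightly larger $\gamma$, then gives $\E\{\iota_T(\zeta)\iota_T(\zeta')\}\le C/T$. The pairs with $|\zeta-\zeta'|<1/T$ have measure at most $C/T$, because $\nu$ has a bounded density. For an interval $\mathcal I$ of length at most $1/K$, it follows that
\[
\Big(\E\int_{\mathcal I}\iota_T\,d\nu\Big)^2\le\int_{\mathcal I}\int_{\mathcal I}\E\{\iota_T(\zeta)\iota_T(\zeta')\}\,\nu(d\zeta)\nu(d\zeta')\le\frac CT .
\]
Finitely many such intervals cover $[-\zeta_*,\zeta_*]$. So the conditional probability that $\|w(k+3+T)\|_r^2\le e^{(2r+1)\gamma T}$ is at most $CT^{-1/2}$. This is summable along the cubes, and we conclude as in the proof of Theorem \ref{thm:main}.
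\end{proof}

\section{Conclusion and further questions}\label{sec:conclusion}
For acoustic and electromagnetic waves in a statistically homogeneous medium, a positive ray exponent forces almost sure exponential growth of each nonzero compactly supported solution. The exponent is positive for weak isotropic Markov media in dimension at least two, and for Poisson pulses of any strength. No relation between the wavelength and the correlation length is needed.

Our results are lower bounds. We do not prove that $t^{-1}\log\|w(t)\|^2$ converges, and its limit may exceed $\lambda$, through parametric resonance at bounded frequencies or through rays that gain frequency unusually fast. For Markov media we have not treated large $\eps$ or initial conditions without compact support. Finally, (A1) excludes Gaussian fields, whose derivatives are unbounded. They would require a version of Proposition \ref{prop:LY} under moment bounds.

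\end{document}
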